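\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[headings]{fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[$p$-torsion of general covers]{Minimal $a$-numbers and Ekedahl--Oort types of general Galois covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

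\begin{abstract}
Let $G$ be any finite group. To the local ramification of a $G$-cover of curves in characteristic $p$ we attach an integer $L$, the maximum over submodules of the regular representation of a sum of local terms. Every such cover has $a$-number at least $L$. We prove that for a general cover the excess is at most linear in the largest different exponent, uniformly in the genus of the base and the number of branch points. For $G=\Z/p\Z$, the integer $L$ is the lower bound of Booher and Cais. We prove similar formulas for all the invariants which determine the Ekedahl--Oort type.
\end{abstract}

\maketitle

\section{Introduction}
This paper proves an asymptotic Riemann--Hurwitz formula for the $p$-torsion in the Jacobian of a general cover of curves, with no restriction on the Galois group or on wild ramification.

\subsection{Background}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $Z$ be a smooth, connected, projective curve of genus $g_Z$ over $k$. The space $H^1_{dR}(Z)$ carries semilinear operators $F$ and $V$ with $\ker V=\operatorname{im}F$ and $\ker F=\operatorname{im}V=H^0(Z,\Omega^1_Z)$. It is the Dieudonn\'e module of $J_Z[p]$, and $V$ acts on differentials as the Cartier operator $\CC$ \cite{Oda}. For a word $w$ in the letters $F$ and $V^{-1}$, put
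\[a_w(Z)=\dim_k\bigl(\ker F\cap w(\ker V)\bigr).\]
The empty word gives the $a$-number $a_Z$, and $w=V^{1-r}$ gives $\dim\ker\CC^r$. For a subspace $U$ we have
\[\dim FU=\dim U-\dim(U\cap\ker F),\qquad \dim V^{-1}U=g_Z+\dim(U\cap\ker F).\]
So $g_Z$ and the $a_w(Z)$ determine the canonical type of $J_Z[p]$, and hence its isomorphism class, the Ekedahl--Oort type \cite{Oort}.

For a cover $\pi:Y\to X$ with group $G$, the genus of $Y$ is computed from that of $X$ and the ramification. So is the $p$-rank if $G$ is a $p$-group. There is no such formula for $a_Y$, and one asks instead for a local bound which general covers attain.

\subsection{Results}
For $G=\Z/p\Z$, Booher and Cais \cite{BC} found a local lower bound for $a_Y$. It was shown to be optimal for $p=3,5$ in \cite{AB}, and for every $p$ by Cais and Ulmer \cite{CU}. There are results for special cyclic $p$-power covers \cite{DG,BCKU}, on Ekedahl--Oort types of double covers in characteristic two \cite{EP,BGK}, and on $p$-ranks and Ekedahl--Oort types of tame abelian covers \cite{Bouw,LMS}. Here $G$ and $p$ are arbitrary.

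A \emph{type} $\tau$ is a list of non-trivial subgroups $G_1,\dots,G_B$ of $G$, each with a faithful action on $k[[z]]$. A $G$-cover has type $\tau$ if its branch points are $P_1,\dots,P_B$ and over each $P_b$ there is a point $y_b$ with stabilizer $G_b$ whose completed local ring is $k[[z]]$ with the given action. The covers of type $\tau$ with base of genus $g$ form a constructible subset $\HH(g,\tau)$ of the moduli space of curves with $G$-action. A statement holds for a \emph{general} cover if it holds on a dense open subset of $\HH(g,\tau)$.

Put $R=k[[z]]$. For a $k[G_b]$-module $I$, set
\[\lambda_b(I)=\frac1{|G_b|}\Bigl[\,R^p\cdot(dR\otimes I)^{G_b}\;:\;R^p\cdot d(R^{G_b})\otimes I\,\Bigr],\]
where the bracket is the signed relative length of two $R^p$-lattices. Define
\[\lambda(I)=\sum_{b=1}^B\lambda_b(I),\qquad L(\tau)=\max_{I\subseteq k[G]}\lambda(I),\]
the maximum being over all $k[G]$-submodules. For $G=\Z/p\Z$ this is the Booher--Cais bound; see \eqref{eq:BC}.

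Let $\Delta_b$ be the different exponent of $R/R^{G_b}$. Let $\Delta$ be the sum of the $g+1$ largest $\Delta_b$ (of all of them, if $B\le g$), divided by $g+1$. Thus
\[\Delta\le\max_b\Delta_b\qquad\text{and}\qquad\Delta\le\frac1{g+1}\sum_b\Delta_b.\]

\begin{thm}\label{thm:main}
Every $G$-cover of type $\tau$ has $a_Y\ge L(\tau)$. There is a constant $C$, depending only on $p$ and $G$, such that for all $g$ and $\tau$ a general cover in $\HH(g,\tau)$ has
\[a_Y\le L(\tau)+C(1+\Delta).\]
\end{thm}

So $a_Y=L(\tau)+O(1)$ when the $\Delta_b$ are bounded, whatever $g$ and $B$ may be, and also for arbitrary $\Delta_b$ once $g\ge\sum\Delta_b$. As $g_Y\to\infty$, we get $a_Y=L(\tau)+o(g_Y)$ provided that $g\to\infty$ or $\max\Delta_b=o(\sum\Delta_b)$.

In Definition~\ref{def:L} we define a local integer $L_w(\tau)$ for every word $w$, using tuples of submodules. If $w=V^{-j}Fu$, put $w^\flat=u$. If $w$ contains no $F$, terms indexed by $w^\flat$ are zero.

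\begin{thm}\label{thm:EO}
There is a constant $C$, depending only on $p$, $G$ and $w$, such that a general cover in $\HH(g,\tau)$ has
\[\bigl|a_w(Y)-L_w(\tau)+L_{w^\flat}(\tau)\bigr|\le C(1+g+\Delta).\]
\end{thm}

We prove both theorems for every intermediate curve $Y/H$, with $k[G/H]$ in place of $k[G]$. They therefore apply to all separable covers. For $p$-groups the term $\Delta$ can often be removed. Write $x_+=\max(x,0)$.

\begin{thm}\label{thm:pgroup}
Let $G$ be a $p$-group.
\begin{enumerate}
\item For any composition series $(I_i)$ of $k[G]$, a general cover in $\HH(g,\tau)$ has
\[a_Y\le\sum_i\bigl(\lambda(I_i)-\lambda(I_{i-1})\bigr)_++C(p,G).\]
\item If $G$ is cyclic, Theorems~\ref{thm:main} and \ref{thm:EO} hold with $\Delta$ deleted.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:ex}
Let $X=\PP^1$. The constants implied below depend only on $G$.
\begin{enumerate}
\item Let $q$ be a power of $p$, and let $i_0$ denote the least residue of $i$ modulo $p$. For a general polynomial $f$ of degree $d$ prime to $p$, the curve $y^q-y=f(x)$ has
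\[a_Y=\frac d{pq}\sum_{i=0}^{q-1}\bigl((p-1)(q-1-i)-(q-1)i_0\bigr)_++O(1).\]
\item Let $f_1,\dots,f_n$ be general rational functions, $f_b$ having a single pole, of order $d_b$ prime to $p$, at a general point. The fiber product of the curves $y_b^p-y_b=f_b$ has
\[a_Y=\frac{p-1}{p^2}\sum_{0\le i_1,\dots,i_n<p}\Bigl(\sum_b(p-1-2i_b)d_b\Bigr)_++O(1).\]
\item For $p$ odd, a general $\mathrm{SL}_2(\F_p)$-cover with $B$ branch points, each with inertia of order $p$ and break $d$, has $a_Y=g_Y/6+O(B+d)$.
\end{enumerate}
\end{cor}

For $G=\Z/p\Z$ the result of \cite{CU} is exact, and so sharper than ours. For other groups an error term is unavoidable. Raynaud \cite{Ray00} found non-ordinary \'etale Galois covers of the generic curve, and there $L(\tau)=0$. Example~\ref{ex:klein} shows that the error can be linear in $\Delta$. We do not know whether the term $g$ in Theorem~\ref{thm:EO} is needed.

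\subsection{Strategy}
In Section~\ref{s:refined} we express $a_w$ through global sections of vector bundles which generalize the bundle of locally exact differentials of \cite{Ray82}. Equivariant maps from $Y$ to a variety of subspaces of $k[G]$ define subbundles, and the constant maps give the lower bound. The upper bound is reduced to Theorem~\ref{thm:ref2}, which says that almost all sections are accounted for by one map which factors through a high power of Frobenius. In Section~\ref{s:proof} we prove this by deforming the cover without changing its type. Section~\ref{s:examples} contains the examples.

Testing a destabilizing subbundle against isomonodromic deformations is a known method in characteristic zero \cite{BHH,LL}. Descent along Frobenius is familiar from Grauert--M\"ulich theorems in characteristic $p$ \cite{Ein}.

\section{Subbundles and refined statements}\label{s:refined}

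\subsection{The sheaf of a word}
For a smooth curve $Z$ over an $\F_p$-algebra, let $Z_s$ be its $s$-th Frobenius twist, with structure sheaf $\OO_s$ and relative differentials $\Omega_s$. We identify the underlying spaces of the $Z_s$. The relative Cartier operator gives an exact sequence
\[0\to\OO_{s+1}\to\OO_s\xrightarrow{d}\Omega_s\xrightarrow{\CC}\Omega_{s+1}\to0.\]
Put $\BB_s=\OO_s/\OO_{s+1}$. On a projective curve over a field, $\chi(\BB_s)=0$.

\begin{defn}
We define a sheaf $\EE_w=\EE_w(Z)$ and a factorization $\OO_0\xrightarrow{\alpha}\EE_w\xrightarrow{\beta}\Omega_0$ of $d$. For the empty word, $\EE_\emptyset=\BB_0$. Given $\OO_1\to\EE_u\to\Omega_1$, formed on $Z_1$, set
\begin{align*}
\EE_{Fu}&=(\OO_0\oplus\EE_u)/\{(f,-\alpha f):f\in\OO_1\},&\alpha f&=(f,0),&\beta(f,e)&=df,\\
\EE_{V^{-1}u}&=\{(\omega,e)\in\Omega_0\oplus\EE_u:\CC\omega=\beta e\},&\alpha f&=(df,0),&\beta(\omega,e)&=\omega.
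\end{align*}
\end{defn}

Write $w=w_1\cdots w_{r-1}$. By induction, $\EE_w$ is an $\OO_r$-module with a natural filtration whose graded pieces are $\BB_0,\dots,\BB_{r-1}$ in some order. It is therefore locally free of rank $p^r-1$. It is functorial in $Z$ and commutes with base change and with \'etale pullback.

\begin{prop}\label{prop:dR}
For a projective curve over an algebraically closed field,
\[a_w(Z)=h^0(\EE_w)-h^0(\EE_{w^\flat}).\]
\end{prop}

\begin{proof}
Represent de Rham classes by \v Cech cocycles $(f_{ij},\omega_i)$ on an affine cover. Then $F(f_{ij},\omega_i)=(f_{ij},0)$ from $Z_1$ to $Z_0$, and $V(f_{ij},\omega_i)=(0,\CC\omega_i)$ from $Z_0$ to $Z_1$ \cite[\S5]{Oda}. Let $U_w$ consist of the classes $(f_{ij},\beta e_i)$ with $e_i\in\EE_w$ and $\alpha f_{ij}=e_i-e_j$. Subtracting a coboundary shows that $U_w\cap\ker F=\beta H^0(\EE_w)$.

Clearly $U_\emptyset=\ker V$. For $w=Fu$, subtracting a coboundary puts each $e_i$ in $\EE_u$. This forces $f_{ij}\in\OO_1$, so $U_w=FU_u$. For $w=V^{-1}u$, the $\EE_u$-components of the $e_i$ glue, so $U_w=V^{-1}\beta H^0(\EE_u)=V^{-1}U_u$. Thus $U_w=w(\ker V)$. Finally, $\ker\beta$ is $\EE_{w^\flat}$ formed on a twist of $Z$.
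\end{proof}

\subsection{Subbundles}
Let $v$ be the $p$-adic valuation on $\Z$. The module $\EE_w(\F_p[t])$ is graded by degree in $t$. By the filtration it has an $\F_p[t^{p^r}]$-basis $e_a$, $0<a<p^r$, where $e_a$ has degree $a$ and is contributed by $\BB_{v(a)}$. Pulling back gives a basis $e_a$ wherever $t$ is an \'etale coordinate.

On $\{0,\dots,r-1\}$ draw an arrow $s-1\to s$ if $w_s=F$, and $s\to s-1$ if $w_s=V^{-1}$.

\begin{defn}
A \emph{$w$-system} in a vector space is a tuple of subspaces $(J_0,\dots,J_{r-1})$ with $J_s\subseteq J_{s'}$ for each arrow $s\to s'$.
\end{defn}

If $\Sigma\subseteq\{0,\dots,r-1\}$ is closed under following arrows, the span of the $e_a$ with $v(a)\in\Sigma$ does not depend on $t$. To see this, we construct inductively a functorial subsheaf with graded pieces $\BB_s$, $s\in\Sigma$, which contains $\alpha\OO_0$ if $0\in\Sigma$ and is killed by $\beta$ otherwise. Let $\mathcal G\subseteq\EE_u$ be the subsheaf for $\Sigma\setminus\{0\}$. If $0\notin\Sigma$, take $0\oplus\mathcal G$; when $w_1=V^{-1}$ this lies in $\EE_w$ because $1\notin\Sigma$. If $0\in\Sigma$, take the image of $\OO_0\oplus\mathcal G$ when $w_1=F$ (then $1\in\Sigma$), and the inverse image of $\mathcal G$ when $w_1=V^{-1}$.

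From now on $\pi:Y\to X$ is a cover of type $\tau$ over an algebraically closed field $\kappa\supseteq k$. Fix $w$ and a subgroup $H$, and put
\[Z=Y/H,\quad K=\kappa(X),\quad E=\kappa(Z),\quad M=\kappa[G/H],\quad N=(p^r-1)\dim M.\]
A prime denotes the field of $p^r$-th powers or the corresponding curve, so that $X'=X_r$. Let $\EE$ be the direct image of $\EE_w(Z)$ on $X'$. It has rank $N$, Euler characteristic $0$, and generic fiber $\bigoplus_aE'e_a$, where $t\in K\setminus K^p$.

For a $w$-system $J$ of $K'$-subspaces of $E'$, let $\EE_J\subseteq\EE$ be the subbundle with generic fiber $\bigoplus_aJ_{v(a)}e_a$. This is independent of $t$, being the sum over $s$ of $J_s$ times the span attached to the closed set generated by $s$.

Let $\GG$ be the projective scheme of $w$-systems in $M$, with its Pl\"ucker--Segre embedding. It is defined over $k$. We use the isomorphism
\[\kappa(Y')\otimes_{K'}E'\cong\kappa(Y')\otimes M,\qquad f\otimes u\mapsto\sum_{\sigma H}f\,\sigma(u)\otimes\sigma H.\]
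By Galois descent, the systems $J$ correspond to $G$-equivariant morphisms $\phi_J:Y'\to\GG$. Constant morphisms correspond to $w$-systems $I$ of submodules of $M$. When $H=1$, a submodule $I$ corresponds to the subspace of $E'$ killed by the left ideal $I^\perp$, where the elements of $G$ are orthonormal.

\subsection{Local terms}
The bundles $\Lambda_1=\pi^*\EE$ and $\Lambda_0=\pi^*\EE_w(X)\otimes M$ on $Y'$ have the same generic fiber. Any morphism $\phi:Y'\to\GG$, equivariant or not, gives a $w$-system in $\kappa(Y')\otimes M$, and hence subbundles $\Lambda_i(\phi)\subseteq\Lambda_i$ as above. For $y\in Y$ put
\[\ell_y(\phi)=[\Lambda_1(\phi)_y:\Lambda_0(\phi)_y].\]
We write $\ell_y(I)$ when $\phi$ is constant with value $I$. The function $\ell_{y_b}$ on $\GG$ is formed from the completion of the cover over $P_b$, so it depends only on $\tau$.

\begin{defn}\label{def:L}
$L_w(\tau)$ is the maximum of $\sum_b\ell_{y_b}(I)/|G_b|$ over all $w$-systems $I$ of submodules of $M$.
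\end{defn}

If $H=1$ and $w=\emptyset$, the subbundle attached to $I$ is $(\pi_*d\OO_Y\otimes I)^G$. Hence $\ell_{y_b}(I)/|G_b|=\lambda_b(I)$ and $L_\emptyset=L$.

\begin{prop}\label{prop:local}
Let $\Delta_y$ be the different exponent at $y$, let $\varpi$ be a uniformizer of $Y'$ at $y$, and let $c=Np^r$.
\begin{enumerate}
\item $|\ell_y(\phi)|\le c\Delta_y$.
\item If $\phi\equiv\phi_1\pmod{\varpi^q}$ with $q>2c\Delta_y$, then $\ell_y(\phi)=\ell_y(\phi_1)$.
\item Each set $\{I\in\GG:\ell_y(I)\ge n\}$ is closed and defined over $k$. In particular $L_w(\tau)$ does not depend on $\kappa$.
\item $\sum_y\ell_y(I)\le|G|\,L_w(\tau)$ for every $I\in\GG(\kappa)$, whether or not $I$ is $G$-stable.
\end{enumerate}
\end{prop}

\begin{proof}
We first show that at $y$,
\begin{equation}\label{eq:lattices}
\varpi^{\Delta_y}\Lambda_0\subseteq\Lambda_1\subseteq\EE_w(Y)\otimes M\subseteq\varpi^{-p^r\Delta_y}\Lambda_0.
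\end{equation}
By Lagrange interpolation, the subring $\OO_{Y'}\otimes_{\OO_{X'}}\OO_{Z'}$ of $\prod_{G/H}\OO_{Y'}$ contains all multiples of the different. (Treat $H=1$ and take invariants.) The lattice $\Lambda_1$ is a module over this subring and contains the diagonal copy of $\pi^*\EE_w(X)$. This gives the first inclusion. The second is functoriality.

For the third, let $z$ and $t$ be local parameters on $Y$ and $X$, and let $Q=p^j$. With Hasse derivatives,
\[\det\bigl(\partial_z^{[i]}t^a\bigr)_{0\le i,a<Q}=(dt/dz)^{Q(Q-1)/2}.\]
So $\OO_{Y_j}\OO_X$ has colength $(Q-1)\Delta_y/2$ in $\OO_Y$. Applying this to each graded piece $\BB_s$, we see that $\pi^*\EE_w(X)$ has colength at most $\sum_{s<r}p^{r-s}\Delta_y/2\le p^r\Delta_y$ in $\EE_w(Y)$. This proves \eqref{eq:lattices}.

Let $\Lambda_0(\phi)$ have rank $n$, and let $\xi$ generate $\bigwedge^n\Lambda_0(\phi)_y$. Then $\ell_y(\phi)$ is the largest $i$ with $\xi\in\varpi^i\bigwedge^n\Lambda_{1,y}$. Now (1) and (2) follow from \eqref{eq:lattices}. For constant $\phi$ the coordinates of $\xi$ are polynomials in the Pl\"ucker coordinates, which gives (3).

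For (4), consider
\[0\to\Lambda_i(I\cap I')\to\Lambda_i(I)\oplus\Lambda_i(I')\to\Lambda_i(I+I')\to0.\]
This is exact for $i=0$ and left exact for $i=1$. Hence $\Phi=\sum_y\ell_y$ satisfies
\begin{equation}\label{eq:super}
\Phi(I)+\Phi(I')\le\Phi(I\cap I')+\Phi(I+I').
\end{equation}
So a sum of maximizers of $\Phi$ is a maximizer. As $\Phi$ is $G$-invariant, some maximizer $I$ is $G$-stable, and then $\Phi(I)=\sum_b[G:G_b]\,\ell_{y_b}(I)$.
\end{proof}

\begin{prop}\label{prop:chi}
We have $|G|\,\chi(\EE_J)\le\sum_y\ell_y(\phi_J)-\deg\phi_J$, with equality if $\phi_J$ is constant.
\end{prop}

\begin{proof}
Let $\mathcal T_s$ be the pullback by $\phi_J$ of the $s$-th tautological bundle. Its degree is at most $0$, and $\deg\phi_J=-\sum_s\deg\mathcal T_s$. We have $\pi^*\EE_J=\Lambda_1(\phi_J)$, while $\Lambda_0(\phi_J)$ has graded pieces $\pi^*\BB_s(X)\otimes\mathcal T_s$. Comparing degrees and using $\chi(\BB_s(X))=0$ gives
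\[|G|\,\chi(\EE_J)=\sum_y\ell_y(\phi_J)+\sum_s\rk\BB_s\cdot\deg\mathcal T_s.\qedhere\]
\end{proof}

\subsection{Refined statements}
The upper bounds are trivial if $g_Y\le1$, so in proving them we assume $g_Y\ge2$.

We check that $\HH(g,\tau)$ is constructible. Suppose that a second action of $G_b$ on $\kappa[[z]]$ agrees with the given one modulo $z^{2\Delta_b+2}$. The two norms $u,u_1$ of $z$ then agree to that order. By Hensel's lemma $u_1(z)=u(z_1)$ with $z_1\equiv z\pmod{z^{\Delta_b+2}}$. The substitution $z\mapsto z_1$ conjugates one Galois group to the other. It matches their elements correctly, since distinct elements differ modulo $z^{\Delta_b+1}$. So the type is a condition on finite jets, and Chevalley's theorem applies.

Call a cover over $\kappa$ \emph{generic} if it defines the generic point of a component of $\HH(g,\tau)$. Put $g_w=0$ if $w=\emptyset$, and $g_w=g$ otherwise. All constants below depend only on $p$, $G$ and $w$.

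\begin{thm}\label{thm:ref1}
For every cover, $h^0(\EE)\ge L_w(\tau)$. For a generic cover,
\[h^0(\EE)\le L_w(\tau)+C(1+g_w+\Delta).\]
\end{thm}

\begin{proof}[Proof that Theorem~\ref{thm:ref1} implies Theorems~\ref{thm:main} and \ref{thm:EO}]
The function $h^0(\EE)$ is constructible, so a bound at the generic points holds on a dense open subset. Apply Proposition~\ref{prop:dR}, using the bounds for $w$ and $w^\flat$.
\end{proof}

The next statement is the core of the paper.

\begin{thm}\label{thm:ref2}
Let $\pi$ be generic.
\begin{enumerate}
\item If $2g-2+B>0$, then $(X,P_1,\dots,P_B)$ defines the generic point of $\mathcal M_{g,B}$ over $k$.
\item For every power $q\ge1$ of $p$ there is a $w$-system $J$, with each $J_s$ spanned by elements of $(E')^q$, such that
\[h^0(\EE)\le\chi(\EE_J)+N\bigl(g_w+(3N+1)p^rq\bigr).\]
If $H=1$, the $J_s$ may be taken to be $G$-stable.
\end{enumerate}
\end{thm}

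\begin{proof}[Proof that Theorem~\ref{thm:ref2} implies Theorem~\ref{thm:ref1}]
The lower bound follows from $h^0(\EE)\ge\chi(\EE_J)$ and Proposition~\ref{prop:chi} for constant $\phi_J$.

For the upper bound, let $q$ be the least power of $p$ exceeding $2cc_3|G|\Delta$, where the integer $c_3\ge1$ is chosen below. Take $J$ as in part (2). It suffices to show that $\chi(\EE_J)\le L_w(\tau)$. This is clear if $\phi_J$ is constant. Otherwise $\phi_J$ is the composite of the Frobenius map $Y'\to\widetilde Y$ of degree $q$ with an equivariant map $\psi:\widetilde Y\to\GG$ of degree $\nu\ge1$.

Fix a finite $G$-invariant morphism $\GG\to\PP^n$ over $k$, given by sections of $\OO(c_1)$. Its composite with $\psi$ descends to a non-constant map $\bar\psi:\widetilde X\to\PP^n$ of degree at most $c_1\nu$. The generic curve of genus $g$ has gonality at least $g/2+1$ in every characteristic \cite{Oss}. So part (1) gives $g+1\le2c_1\nu$.

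A rational function is determined by its divisor and a scalar. Hence $X$ and $\bar\psi$ descend to an algebraically closed field $k_1$ with $k\subseteq k_1\subseteq\kappa$, of transcendence degree at most $3g+c_2\nu$ over $k$. By part (1), any field of definition of the pointed curve has transcendence degree at least $3g-3+B$. So at most $c_2\nu+3$ of the $P_b$ are $k_1$-rational.

Call $P_b$, and the points above it, \emph{bad} if $P_b$ is $k_1$-rational or $\Delta_b>\Delta$. At most $g$ indices have $\Delta_b>\Delta$. We can therefore choose $c_3$, independently of $q$, so that $c_3\nu\ge g+1$ and at most $c_3\nu$ branch points are bad. The definition of $\Delta$ then gives
\[\sum_{P_b\text{ bad}}\Delta_b\le c_3\nu\Delta.\]

The curve $\Gamma=\psi(\widetilde Y)$ is a component of the inverse image of $\bar\psi(\widetilde X)$, so it is defined over $k_1$. By Proposition~\ref{prop:local}(3), each $\ell_y$ is constant on $\Gamma$ outside finitely many $k_1$-points. Choose $I\in\Gamma(\kappa)$ outside these sets for all ramified $y$.

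If $y$ is ramified and not bad, then $\psi(y)$ is not $k_1$-rational, because $\bar\psi$ is finite and defined over $k_1$. Also $\phi_J$ is congruent modulo $\varpi^q$ to the constant map $\psi(y)$. So $\ell_y(\phi_J)=\ell_y(\psi(y))=\ell_y(I)$ by Proposition~\ref{prop:local}(2). If $y$ is bad, then $\ell_y(\phi_J)\le\ell_y(I)+2c\Delta_y$. Propositions~\ref{prop:chi} and \ref{prop:local}(4) now give
\[|G|\,\chi(\EE_J)\le\sum_y\ell_y(I)+2cc_3|G|\nu\Delta-q\nu\le|G|\,L_w(\tau).\qedhere\]
\end{proof}

\begin{proof}[Proof that Theorem~\ref{thm:ref2} implies Theorem~\ref{thm:pgroup}]
Take $H=1$ and $q=1$. For (1), take $w=\emptyset$. The composition series filters $\EE$ by subbundles whose graded pieces have rank $p-1$ and Euler characteristics $\lambda(I_i)-\lambda(I_{i-1})$. Each graded piece of the induced filtration of $\EE_J$ is either zero or a subsheaf of full rank in the corresponding piece. This bounds $\chi(\EE_J)$ as required.

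For (2), let $\sigma$ generate $G$. Every $G$-stable $K'$-subspace of $E'\cong K'[G]$ is the kernel of a power of $\sigma-1$. So $\phi_J$ is constant and $\chi(\EE_J)\le L_w(\tau)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:ref2}}\label{s:proof}
We will twist $\EE$ until its sections span a subbundle $\cA$ such that $\cA$ has no $H^1$ and $\EE/\cA$ has no $H^0$. Genericity then forces $\cA$ to be invariant under infinitesimal changes of coordinate, and invariant subbundles have the form $\EE_J$. Throughout, $\pi$ is generic.

\subsection{Deforming the cover}
Let $x\in X$ be a point which is not a branch point, and let $t\in K$ be a local parameter there. A hat denotes completion at $x$. Thus $\hat K=\kappa((t))$, and $\hat E$ is a product of copies of $\hat K$. Put $R_n=\kappa[\eps]/(\eps^n)$. A series $\gamma(t)\in t+\eps\hat K[[\eps]]$ defines an automorphism $\gamma$ of each $R_n((t))$.

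Use $\gamma$ to glue the trivial deformation of $X\setminus\{x\}$ to that of the formal disc. Explicitly, $f\in K\otimes R_n$ is regular at $x$ when $\gamma(f)\in R_n[[t]]$. Do the same on $Y$ and $Z$ at every point over $x$. By Grothendieck's existence theorem we obtain a family of covers of smooth projective curves over $\kappa[[\eps]]$.

The completed local ring of this family at $y_b$ is $\kappa[[z,\eps]]$, with $G_b$ acting on $z$ as before. So the geometric generic fiber has type $\tau$. Since $\pi$ is generic, \emph{the two fibers define the same point of $\HH(g,\tau)$}.

Deformations of pointed smooth affine curves and of formal discs are trivial. So every deformation of $(X,P_1,\dots,P_B)$ over $\kappa[[\eps]]$ arises from some $\gamma$. If the pointed curve were not generic, one of these deformations would leave the closure of its moduli point. This proves part (1) of Theorem~\ref{thm:ref2}.

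For $h\in\hat K$, let $\gamma_h(t)=t+\eps h$. It acts on $\bigoplus_a\hat E'e_a$ by a series $\sum_i\eps^iT_i(h)$. We record three properties.
\begin{enumerate}
\item[(T1)] For $u\in\hat E'$ we have $\gamma_h(ue)=\gamma_h(u)\gamma_h(e)$ and $\gamma_h(u)\equiv u\pmod{\eps^{p^r}}$. Also $\gamma_h$ preserves $\hat K'[[\eps]]$.
\item[(T2)] $T_i(uh)=u^iT_i(h)$ for $u\in\hat K'$.
\item[(T3)] $T_1(h)e=\alpha(h\,\beta(e)/dt)$.
\end{enumerate}
The first is clear. For the second, $\EE_w$ is a subquotient of a sum of sheaves $\OO_s$ and $\Omega_s$ with $s<r$. On these $\gamma_h$ acts by Taylor's formula for the substitution $t^{p^s}\mapsto t^{p^s}+(\eps h)^{p^s}$, and $d(u^{p^s})=0$ in $\Omega_s$. The third follows from the definition of $\EE_w$, since $\gamma_h$ is trivial on $Z_1$ modulo $\eps^2$.

Put $m=p^rq$ and $K''=(K')^m$. Consider divisors on $X'$ of the form
\[D_j=D_0+m(x_1+\dots+x_j),\qquad D_0\text{ effective of degree }g_w.\]
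Let $\mu(j)$ be the minimum of $h^0(\EE(-D_j))$ over all such divisors. Call $D_j$ \emph{minimal} if it attains $\mu(j)$. This is a dense open condition, and $\mu(j)$ depends only on the point of $\HH(g,\tau)$.

\begin{prop}\label{prop:lift}
Let $D$ be minimal, with $x$ outside its support. Let $h\in\hat K$ and $\xi_0\in H^0(\EE(-D))$. There are sections $\xi_1,\xi_2,\dots$ of $\EE(-D)$ over $X'\setminus\{x\}$ such that for every $i$,
\begin{equation}\label{eq:lift}
\xi_i+T_1(h)\xi_{i-1}+\dots+T_i(h)\xi_0\quad\text{is regular at }x.
\end{equation}
\end{prop}

\begin{proof}
Form the family attached to $\gamma_h$, and extend $D$ as a constant divisor away from $x$. On the generic fiber, $h^0(\EE(-D))$ is at least $\mu(j)$ by definition and at most $\mu(j)$ by semicontinuity. Hence $\xi_0$ extends to the family. Write the extension as $\sum\eps^i\xi_i$ away from $x$. Its regularity at $x$ is \eqref{eq:lift}.
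\end{proof}

\subsection{The subbundle}
Put
\[S_j=H^0(\EE(-D_j)),\qquad S_j^*=H^0(\EE^\vee\otimes\Omega_{X'}(D_j)).\]
Let $A_j$ and $A_j^*$ be their $K'$-spans in the generic fibers. These fibers are in duality under a pairing $\langle\ ,\ \rangle$ with values in $\Omega_{K'}$. Let $\cA_j\subseteq\EE$ be the subbundle with generic fiber $A_j$, and let $\cQ_j=\EE/\cA_j$.

\begin{prop}\label{prop:gap}
There are $j\le3N+1$ and a minimal $D_j$ such that:
\begin{enumerate}
\item $A_j^*$ is the annihilator of $A_j$;
\item the $K''$-codimensions of $K''S_j$ in $A_j$ and of $K''S^*_j$ in $A_j^*$ have sum less than $m$;
\item $H^0(\cQ_j(-D_j))=0$ and $H^1(\cA_j(-D_j))=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $D_0,x_1,\dots,x_{3N+3}$ successively and generally. Then each $D_j$ is minimal, and $x_{j+1}$ is not a common zero of $H^0(\cQ_j(-D_j))$ unless this space is zero.

Let $\rho_j$ and $\rho_j^*$ be the $K''$-dimensions of $K''S_j$ and $K''S_j^*$. Pushing forward to the curve with function field $K''$, we see that they are the largest ranks attained by restriction to a divisor $mP$. Minimality gives $\rho_j=\mu(j)-\mu(j+1)$. By Riemann--Roch,
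\[\rho_j^*\ge\dim S_j^*-\dim S_{j-1}^*=mN-\rho_{j-1}.\]
Call $j\ge1$ \emph{steady} if $\rho_{j-1}-\rho_j<m$. For steady $j$ we get $\rho_j+\rho_j^*>m(N-1)$, and therefore
\begin{equation}\label{eq:ranks}
\dim_{K'}A_j+\dim_{K'}A_j^*\ge N.
\end{equation}
We claim that (1) holds for steady $j$. The bound on $\rho_j+\rho_j^*$ then gives (2).

Suppose first that $w\ne\emptyset$. Since $\deg D_0=g$, the bundle $\OO(-D_j)$ minimizes $h^0(\EE\otimes\mathcal L)$ among all line bundles $\mathcal L$ of its degree. So its sections lift along every first-order deformation of $\mathcal L$. By Serre duality this means $\langle S_j,S_j^*\rangle=0$. With \eqref{eq:ranks}, this gives (1).

Now suppose that $w=\emptyset$. The generic fiber of $\EE$ is $E/E'$, and $T_1(h)=h\partial$ with $\partial=d/dt$. Pair \eqref{eq:lift} for $i=1$ with $\eta\in S_j^*$. The residue theorem gives $\Res_x\langle h\partial\xi_0,\eta\rangle=0$ for all $h$, and hence $\langle h\partial\xi_0,\eta\rangle=0$. So $A_j^*$ kills the image $\bar W\subseteq E/E'$ of $W=K\cdot\partial A_j$.

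Let $n=\dim_KW$. Since $E=K\otimes_{K'}E'$, we have $\dim_{K'}(W\cap E')\le n$, and so $\dim\bar W\ge(p-1)n$. Next write $E=\bigoplus_{i<p}t^iE'$, and consider the map $W\to E'$ which takes the coefficient of $t^{p-1}$. Its image contains every coefficient of every element of $W$, so has dimension at least $n$. Its kernel contains $\partial A_j\cong A_j$. Hence $\dim A_j\le(p-1)n$, and
\[(p-1)n\le\dim\bar W\le N-\dim A_j^*\le\dim A_j\le(p-1)n.\]
Equality holds throughout. Thus $W=K\cdot(W\cap E')$, and $\partial A_j$ is the whole kernel, which is $\partial W$. So $A_j=\bar W$, and (1) follows.

The $\rho_j$ are non-increasing and lie in $[0,mN]$, so at most $N$ indices are not steady. The decreasing chain $(A_j)$ drops at most $N$ times. So there is a $j\le3N+1$ such that $j$ and $j+1$ are steady and $A_j=A_{j+1}$. Write $\cA$ and $\cQ$ for the common subbundle and quotient.

Let $i\in\{j,j+1\}$. The map $H^0(\cA(-D_i))\to H^0(\EE(-D_i))$ is bijective by definition. The map $H^1(\EE(-D_i))\to H^1(\cQ(-D_i))$ is bijective by (1) and duality. Therefore $h^0(\cQ(-D_i))=h^1(\cA(-D_i))$, and
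\[h^0(\cQ(-D_j))=h^1(\cA(-D_j))\le h^1(\cA(-D_{j+1}))=h^0(\cQ(-D_{j+1})).\]
So all sections of $\cQ(-D_j)$ vanish at $x_{j+1}$. Our choice of $x_{j+1}$ gives (3).
\end{proof}

Fix such a $j$ and drop it from the notation. Take $x$ outside the support of $D$.

\subsection{Invariance}

\begin{prop}\label{prop:stable}
$T_i(h)\hat A\subseteq\hat A$ for all $h\in\hat K$ and all $i<m$.
\end{prop}

\begin{proof}
We use induction on $i\ge1$. By (T1) and the induction hypothesis, $T_i(h)$ induces a $\hat K'$-linear map $\theta_h$ from $\hat A$ to the completed generic fiber of $\cQ$.

Let $\xi_0\in S$, and take $\xi_1,\xi_2,\dots$ from Proposition~\ref{prop:lift}. We claim that $\xi_l\in A$ for $l<i$. If this holds for smaller indices, then \eqref{eq:lift} shows that the image of $\xi_l$ in $\cQ(-D)$ is regular at $x$. It is then a global section, so it is zero.

Now pair \eqref{eq:lift} with $\eta\in S^*$. The form $\langle\xi_i,\eta\rangle$ is regular away from $x$, so it has no residue at $x$. The intermediate terms lie in $\hat A$, which $\eta$ kills. Hence $\Res_x\langle\theta_h\xi_0,\eta\rangle=0$. By (T2),
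\[\Res_x\bigl(u^i\langle\theta_h\xi_0,\eta\rangle\bigr)=0\qquad\text{for all }u\in\hat K'.\]
Write $i=Qi'$ with $Q$ a power of $p$ and $p\nmid i'$. Expanding $(1+bu)^i$ as a polynomial in $b\in\kappa$ shows that the $\kappa$-span of the $i$-th powers contains all $Q$-th powers. Since $Q$ divides $m$, it contains $\hat K''$.

So $\langle\theta_hS,S^*\rangle$ lies in the space of $\omega\in\Omega_{\hat K'}$ with $\Res_x(\hat K''\omega)=0$. This is a proper $\hat K''$-subspace. Let $\zeta$ be a non-zero $\hat K''$-linear form which kills it. The $\hat K''$-bilinear form $\zeta\langle\theta_h\,\cdot\,,\cdot\,\rangle$ on $\hat A\times\hat A^*$ has rank $m\rk\theta_h$, by Proposition~\ref{prop:gap}(1). It vanishes on a pair of subspaces of total codimension less than $m$, by Proposition~\ref{prop:gap}(2). So its rank is less than $m$, and $\theta_h=0$.
\end{proof}

\begin{prop}\label{prop:classify}
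A $\hat K'$-subspace of $\bigoplus_a\hat E'e_a$ which is stable under $T_i(h)$ for all $h$ and all $i<p^r$ has the form $\bigoplus_aJ_{v(a)}e_a$ for a $w$-system $J$ in $\hat E'$.
\end{prop}

\begin{proof}
By (T1) these operators are $\hat E'$-linear. Since $\gamma_t$ multiplies $e_a$ by $(1+\eps)^a$, the operator $T_i(t)$ multiplies it by $\binom ai$. These eigenvalues separate the indices $a$. So the subspace is $\bigoplus J(a)e_a$ for some subspaces $J(a)$.

We must show that $J(a)\subseteq J(a')$ when $v(a)=v(a')$ or $v(a)\to v(a')$. By (T3) with $h=t^{a'-a+1}$, the inclusion holds whenever $\beta(e_a)\ne0$ and $\alpha(t^{a'})\ne0$. Now $\beta(e_a)\neq0$ if $v(a)=0$, and also if $v(a)=1$ and $w_1=V^{-1}$. Likewise $\alpha(t^{a'})\ne0$ if $v(a')=0$, and also if $v(a')=1$ and $w_1=F$. This gives all the inclusions involving the vertex $0$.

For the others, write $w=w_1u$. The $e_a$ with $p\mid a$ give the basis of $\EE_u$, which is a subsheaf or a quotient of $\EE_w$. On it $T_{pi}(h)$ induces $T_i(h^p)$, formed with the coordinate $t^p$. So the remaining inclusions follow by induction on $r$.
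\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ref2}(2)]
By the last two propositions, $\cA=\EE_J$ for a $w$-system $J$ in $E'$. If $H=1$, then $S$ is $G$-stable, and so is $J$. Proposition~\ref{prop:gap}(3) gives
\[h^0(\EE)\le h^0(\EE(-D))+N\deg D=\chi(\cA(-D))+N\deg D\le\chi(\EE_J)+N\deg D,\]
and $\deg D\le g_w+(3N+1)m$.

It remains to descend $J$. Let $u\in J_s$ and $a=p^s$. The $e_a$-coordinate of $\gamma_1(ue_a)$ is $\gamma_1(u)$ times a unit of $\hat K'[[\eps]]$. By Proposition~\ref{prop:stable}, the coefficients of $\gamma_1(u)$ modulo $\eps^m$ therefore lie in $\hat J_s$. Put $z=t^{p^r}$. Since $\gamma_1(z)=z+\eps^{p^r}$, the space $J_s$ is stable under the Hasse derivatives $\partial_z^{[i]}$ with $i<q$.

The operator $z^i\partial_z^{[i]}$ acts on the $n$-th summand of $E'=\bigoplus_{n<q}z^n(E')^q$ by $\binom ni$. So $J_s$ is the sum of its intersections with these summands. As $z\in K'$, it is spanned by elements of $(E')^q$.
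\end{proof}

\section{Examples}\label{s:examples}
In this section $H=1$ and $w=\emptyset$. By Proposition~\ref{prop:chi}, we may compute $\lambda(I)$ as an Euler characteristic on any one cover of the given type.

Let $G=\F_q$ act by translations on $Y:y^q-y=x^d$. Let $\Sigma\subseteq\{0,\dots,q-1\}$ be closed under lowering base-$p$ digits. The polynomials in $y$ of degree less than $q$ form a free $k[G]$-module of rank one, and the $y^i$ with $i\in\Sigma$ span a submodule. Since $k[G]$ is commutative and self-injective, this submodule is the subspace killed by an ideal $I_\Sigma^\perp$. So $\lambda(I_\Sigma)$ is the Euler characteristic of the kernel of $\CC$ on the part of $\pi_*\Omega^1_Y$ spanned by the forms $y^ix^a\,dx/x$ with $i\in\Sigma$.

Such a form is regular over $\mathbb A^1$ when $a\ge1$. It is regular at infinity when $a<(q-1-i)d/q$, and these forms have distinct orders there. Write $i=i_0+pi_1$ with $0\le i_0<p$. Substituting $y^{i_0}=(y^q-x^d)^{i_0}$, as in \cite{CU}, gives
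\[\CC\Bigl(y^ix^a\frac{dx}x\Bigr)=\pm\binom{i_0}{l}\,y^{i_1+lq/p}\,x^{(a+(i_0-l)d)/p}\,\frac{dx}x,\]
where $0\le l<p$ makes the exponent of $x$ integral. Let $j=j(i_1)$ be the number of elements of $\Sigma$ with the given $i_1$. For each $l<j$, the largest exponents of $x$ in the image at infinity come from $i_0=j-1$. The source and the image are thus sums of line bundles, and subtracting their Euler characteristics gives
\begin{equation}\label{eq:exact}
\lambda(I_\Sigma)=\sum_{i\in\Sigma}\left(\left\lceil\frac{(q-1-i)d}q\right\rceil-\left\lceil\frac{(q-j-pi_1)d}{pq}+\frac{(j-1-i_0)d}p\right\rceil\right).
\end{equation}
Dropping the ceilings and summing over $i_0$ for each $i_1$, we find
\begin{equation}\label{eq:approx}
\lambda(I_\Sigma)=\frac d{pq}\sum_{i\in\Sigma}\bigl((p-1)(q-1-i)-(q-1)i_0\bigr)+O(1).
\end{equation}

Every local action of $\Z/p\Z$ with break $d$ is the one at infinity on $y^p-y=x^d$. For the Jordan block $I_j$ of size $j<p$, formula \eqref{eq:exact} becomes
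\begin{equation}\label{eq:BC}
\lambda_b(I_j)=\sum_{l=1}^j\left(\left\lfloor\frac{(p-l)d}p\right\rfloor-\left\lfloor\frac{(p(j+1-l)-j)d}{p^2}\right\rfloor\right)=\frac{(p-1)j(p-j)d}{p^2}+O(1),
\end{equation}
and $\lambda_b(I_p)=0$. These are the local terms of \cite[Thm.~1.1]{BC}, with $j$ replaced by $p-j$.

\begin{proof}[Proof of Corollary~\ref{cor:ex}]
(1) A polynomial of degree $d$ is a $d$-th power in $k((1/x))$. Also $k[x]\to k((1/x))$ is bijective modulo elements $u^q-u$. So the curves in question are exactly the covers of $\PP^1$ with the type of $y^q-y=x^d$. The summand in \eqref{eq:approx} decreases in each digit of $i$. Hence the set where it is positive is an allowed $\Sigma$, and Theorem~\ref{thm:main} gives the lower bound. Theorem~\ref{thm:pgroup}(1), applied to the sets $\{0,\dots,i\}$, gives the upper bound.

(2) Write $k[G]$ as a tensor product of $n$ Jordan blocks of size $p$, with the product basis indexed by $(i_1,\dots,i_n)$. A set of indices closed under lowering coordinates spans a submodule. Its restriction to the $b$-th inertia group is a sum of Jordan blocks, one for each line in the $b$-th direction. By \eqref{eq:BC}, each index contributes $(p-1)p^{-2}\sum_b(p-1-2i_b)d_b+O(1)$ to $\lambda$. This decreases in each coordinate, and we conclude as in (1).

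(3) By \eqref{eq:super} and additivity, the maximum of $\lambda$ over submodules is additive in direct sums. We use the following facts from \cite{Alp}. The simple modules are $W_1,\dots,W_p$, with $\dim W_j=j$, and the projective cover of $W_j$ occurs $j$ times in $k[G]$. The module $W_p$ is projective. For $j<p$ the projective cover has head and socle $W_j$ and middle layer $W_{p+1-j}\oplus W_{p-1-j}$, with $W_0$ and $W_p$ omitted.

The proper non-zero submodules of this cover are therefore indecomposable, of dimension $\pm j$ or $\pm1$ modulo $p$. By the Green correspondence, each has exactly one non-free Jordan block on a subgroup of order $p$. So \eqref{eq:BC} gives
\[L(\tau)=\frac{(p-1)Bd}{p^2}\sum_{j<p}j^2(p-j)+O(B)=\frac{(p-1)(p^2-1)Bd}{12}+O(B).\]
By Riemann--Hurwitz, $g_Y=(p-1)(p^2-1)Bd/2+O(B)$. Since $\Delta=O(d)$, Theorem~\ref{thm:main} gives the result.
\end{proof}

\begin{example}\label{ex:klein}
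We show that $\Delta$ cannot be removed from Theorem~\ref{thm:main}. Let $p=2$, $G=(\Z/2\Z)^2$ and $g=0$. Take three branch points with distinct inertia groups of order $2$ and break $d=4n+1$, where $n$ is a power of $2$. By \eqref{eq:BC}, $\lambda_b(I)$ is $n$ times the number of trivial Jordan blocks of $G_b$ on $I$. The socle and the radical of $k[G]$ have $\lambda=3n$, and submodules of dimension two have $\lambda\le2n$. So $L(\tau)=3n$.

Put the branch points at the zeros of linear polynomials with $l_1+l_2+l_3=0$. Any cover of this type is generated by Artin--Schreier roots with $y_1+y_2+y_3=0$, where $y_b$ has poles of order $d$ over the two branch points other than $P_b$ and no other poles. For polynomials $f_0,f_1$ with $\deg f_0<3n$ and $\deg f_1<n$, set
\[\varphi=\frac{f_0+f_1\cdot(l_2^{2n}y_1+l_1^{2n}y_2)}{(l_1l_2l_3)^n}.\]
Since $l_1^{2n}+l_2^{2n}=l_3^{2n}$, the expression in parentheses also equals $l_3^{2n}y_1+l_1^{2n}y_3$. It therefore has at most simple poles at the ramified points. There $dx$ vanishes to order $4n+2$, and $\varphi$ vanishes over infinity. So $\varphi^2dx$ is regular, and it is killed by $\CC$. Hence every cover of this type has
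\[a_Y\ge4n=L(\tau)+(\Delta-2)/4.\]
\end{example}

\end{document}
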